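\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}

\newcommand{\Svir}{{\mathcal{SV}ir_{q,k}}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\Lv}{{\mathsf L}}
\newcommand{\I}{{\mathsf I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZA}{\mathbb{Z}^{\rm A}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\oa}{\overline{\alpha}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\no}{\genfrac{}{}{0pt}{1}{\circ}{\circ}}
\newcommand{\NO}[1]{\mathopen{:}#1\mathclose{:}}

\title[Supercurrents of the deformed $\mathcal{N}=2$ algebra]
{The deformed ${\mathcal N}=2$ superconformal algebra from its supercurrents}
\author{Claude}
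\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Awata, Harada, Kanno and Shiraishi defined a quantum deformation $\Svir$ of the
${\mathcal N}=2$ superconformal algebra. They proved that it has a twisted Wakimoto
representation and the expected limit as $q\to1$. We give short, self-contained
proofs of both theorems, in the Neveu-Schwarz and the Ramond sectors.
The main point is that all the commutation relations of the current $T(z)$,
including the quartic one, follow from the relations of the supercurrents.
The Wakimoto representation then requires only products of two vertex operators,
and the limit $q=e^\hbar\to1$ requires no expansion beyond the order $\hbar^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ${\mathcal N}=2$ superconformal algebra (SCA) is generated by a Virasoro current,
a $U(1)$ current and two supercurrents. Its usual list of relations is redundant.
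Figueroa-O'Farrill \cite[\S3]{FO} and Getzler \cite[Lemma 3.2]{Ge} found independently
that the operator product expansions (OPE's) among the supercurrents, together with
the action of the $U(1)$ current on them, imply all the others.

A quantum deformation $\Svir$ of the ${\mathcal N}=2$ SCA was introduced by Awata,
Harada, Kanno and Shiraishi \cite{AHKS}, who proved two theorems about it.
One identifies its limit as $q\to 1$ with the ${\mathcal N}=2$ SCA of central charge
$3k/(k+2)$. The other realizes it by three free bosons, through a twist of Matsuo's
Wakimoto representation of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{Ma}.
Both are proved by treating the relations one at a time.
For the limit, the relations are expanded up to the order $\hbar^4$, and the third
order coefficients of the currents are then eliminated \cite[\S4]{AHKS}.
For the representation, one computes products of three and of four parafermionic vertex
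operators and identifies an auxiliary higher current \cite[Appendix B]{AHKS}.
Related extensions of deformed $W$-algebras have been studied by means of
$qq$-characters \cite{FJM} and chiral cluster seeds \cite{BBF},
but we know of no other proof of these two theorems.

In this paper we show that the observation of Figueroa-O'Farrill and Getzler survives
the deformation. Together with its undeformed version, it makes the computations
just described unnecessary.

\smallskip

The letter A stands for one of the two sectors NS and R, with
$\Z^{\rm NS}=\Z+\frac12$ and $\Z^{\rm R}=\Z$. The indices $a,b,j$ run over $\ZA$, and
$m,n,r$ over $\Z$. We fix a value of $\log q$ and put
\[
\lambda=q-q^{-1},\quad [u]=\frac{q^u-q^{-u}}{\lambda},\quad
s=q^{k+1},\quad t=q^{k+2},\quad \theta=t-t^{-1}=\lambda[k+2].
\]
We assume that $q^2$, $t^2$ and $s^4$ differ from $1$, which is needed to write down
the relations. The structure functions are the following power series in $x$:
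\begin{align*}
g_\pm(x)&=\frac{t^{\pm1}-t^{\mp1}x}{1-x}=t^{\pm1}\pm\theta\sum_{l>0}x^l,\\
h_u(x)&=g_+(q^ux)\,g_-(q^{-u}x)
=\frac{(1-q^{2k+4-u}x)(1-q^{u-2k-4}x)}{(1-q^{u}x)(1-q^{-u}x)}.
\end{align*}

\subsection{Definition of the algebra $\Svir$}

The generators are the modes of the currents
\[
K^\pm(z)=\sum_{\pm n\geq0}K^\pm_nz^{-n},\qquad
T(z)=\sum_nT_nz^{-n},\qquad G^\pm(z)=\sum_aG^\pm_az^{-a}.
\]
We write $F_n$ for the coefficient of $z^{-n}$ in any current $F(z)$, and set
\[
K(z)=K^-(z)K^+(z),\qquad \widehat F(z)=K^-(z)F(z)K^+(z).
\]
A sum $\sum_u$ always has three terms, labelled by $u=k+1,\ k+2,\ 2k+2$.
To these labels we attach the currents
\[
C^{k+1}(z)=T(z),\qquad C^{k+2}(z)=-1,\qquad C^{2k+2}(z)=\frac{K(z)}{[k+1]}.
\]
The composite current $W(z)$ has the modes
\begin{equation}\label{W}
W_r=\sum_u c_r(u)\,C^u_r-\lambda^3\sum_j\no G^+_{r-j}G^-_j\no,\qquad
c_r(u)=\begin{cases}\dfrac1{[u]}&(\frac r2\notin\ZA),\\[3mm]
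\dfrac{q^u+q^{-u}}{2[u]}&(\frac r2\in\ZA).\end{cases}
\end{equation}
Here $\no G^+_aG^-_b\no$ means $G^+_aG^-_b$, $\frac12[G^+_a,G^-_b]$ or $-G^-_bG^+_a$
according as $a<b$, $a=b$ or $a>b$. Throughout, $[X,Y]=XY-YX$ and $\{X,Y\}=XY+YX$.

\begin{dfn}[\cite{AHKS}]\label{def}
In the algebra $\Svir$ the element $K^+_0=K^-_0$ is invertible, and the remaining
defining relations are
\begin{align}
&[K^\pm(z),K^\pm(w)]=0,\qquad K^+(z)K^-(w)=h_{2k+2}(w/z)K^-(w)K^+(z),\label{KK}\\
&\begin{aligned}
K^+(z)G^\pm(w)&=g_\pm(w/z)\,G^\pm(w)K^+(z),\\
G^\pm(w)K^-(z)&=g_\mp(z/w)\,K^-(z)G^\pm(w),
\end{aligned}\label{KG}\\
&\{G^\pm_a,G^\pm_b\}=0,\label{GG0}\\
&\lambda^2\{G^+_a,G^-_b\}=\sum_uq^{u(a-b)}C^u_{a+b},\label{GG}\\
&\begin{aligned}
K^+(z)T(w)&=h_{k+1}(w/z)\,T(w)K^+(z),\\
T(w)K^-(z)&=h_{k+1}(z/w)\,K^-(z)T(w),
\end{aligned}\label{KT}\\
&[G^\pm_a,T_n]=\pm\frac{\theta}{[k+1]}\,s^{\pm(2a-n)}\,\widehat G^\pm_{a+n},\label{GT}\\
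&[T_m,T_n]=\frac{\theta\,[k+2]}{[k+1]}\,(s^{m-n}-s^{n-m})\,\widehat W_{m+n}.\label{TT}
\end{align}
\end{dfn}

These are the relations of \cite[Definition 1.1]{AHKS} in a condensed notation.
In \eqref{KK}, \eqref{KG} and \eqref{KT} we have moved the structure functions,
which are invertible power series, to the other side.

\subsection{Generating functions}

Put $\delta^{\rm A}(x)=\sum_{a\in\ZA}x^a$ and $\delta=\delta^{\rm R}$. We shall use
\begin{equation}\label{gdelta}
g_\pm(x)-g_\mp(x^{-1})=\pm\theta\,\delta(x).
\end{equation}
Comparison of coefficients shows that \eqref{GG} is the same as
\begin{equation}\label{GGz}
\lambda^2\{G^+(z),G^-(w)\}=\sum_u\delta^{\rm A}(q^{2u}w/z)\,C^u(q^uw),
\end{equation}
and that \eqref{GT} and \eqref{TT} are the same as
\begin{align*}
[G^\pm(z),T(w)]&=\pm\frac{\theta}{[k+1]}\,
\delta^{\rm A}(s^{\pm3}w/z)\,\widehat G^\pm(s^{\pm1}w),\\
[T(z),T(w)]&=\frac{\theta\,[k+2]}{[k+1]}
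\Bigl(\delta(s^2w/z)\widehat W(sw)-\delta(s^{-2}w/z)\widehat W(s^{-1}w)\Bigr).
\end{align*}
This is the form used in \cite[\S2]{AHKS}.

A series $F(z)$ of operators on a vector space is called a \emph{field} if every
vector is killed by $F_n$ for all sufficiently large $n$. If $K^\pm(z)$, $G^\pm(z)$ and
$T(z)$ are fields, then so are $K(z)$, $W(z)$, and $\widehat F(z)$ for any field $F(z)$.
All the sums of modes in this paper are then finite on each vector.

\subsection{Scope of the present article}

We prove three statements, each of them in both sectors.
\begin{itemize}
\item The relations \eqref{KT}--\eqref{TT} follow from \eqref{KG}--\eqref{GG}
(Theorem \ref{reduction}).
\item The limit $q\to1$ gives the ${\mathcal N}=2$ SCA (Theorem \ref{limit}).
\item The twisted Wakimoto currents represent $\Svir$ (Theorem \ref{wakimoto}).
\end{itemize}
The last two are the theorems of \cite[\S4 and \S7]{AHKS}.
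The first appears to be new. No result of the cited papers is used in the proofs.
We do not discuss the conjectures of \cite{AHKS} on the Kac determinants.

The three statements occupy Sections \ref{sec:red}, \ref{sec:lim} and \ref{sec:wak},
in this order. Appendix \ref{app} contains the OPE computation needed in
Section \ref{sec:wak}.

\section{Reduction of the defining relations}\label{sec:red}

\begin{thm}\label{reduction}
If the fields $K^\pm(z)$, $G^\pm(z)$ and $T(z)$ satisfy \eqref{KG}, \eqref{GG0} and
\eqref{GG}, then they satisfy \eqref{KT}, \eqref{GT} and \eqref{TT}.
\end{thm}

We derive the three relations in turn.

\subsection{Relations for $K^\pm$ vs.\ $T$}

Two applications of \eqref{KG} give
\[
K^+(x)\{G^+(z),G^-(w)\}=g_+(z/x)\,g_-(w/x)\,\{G^+(z),G^-(w)\}K^+(x).
\]
Insert \eqref{GGz} and multiply by $(z-t^2w)(z-s^4w)$. This kills two of the three
delta functions, and multiplies the term $\delta^{\rm A}(s^2w/z)T(sw)$ by the nonzero
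factor $(s^2-t^2)(s^2-s^4)w^2$. In this term we may put $z=s^2w$ in $g_+(z/x)$. Hence
\[
K^+(x)T(sw)=h_{k+1}(sw/x)\,T(sw)K^+(x).
\]
Moving $K^-(x)$ to the left through the anticommutator produces instead the factor
$g_-(x/z)g_+(x/w)$, which equals $h_{k+1}(x/(sw))$ at $z=s^2w$.
The same argument applies, and \eqref{KT} follows.

\subsection{Relations for $G^\pm$ vs.\ $T$}

By \eqref{KG} and \eqref{gdelta} we have
\[
[K(z),G^\pm(w)]=\pm\theta\,\delta(w/z)\,K^-(z)G^\pm(w)K^+(z),
\]
or in modes
\begin{equation}\label{KGmode}
[K_n,G^\pm_a]=\pm\theta\,\widehat G^\pm_{n+a}.
\end{equation}
Write \eqref{GG} in the form
\begin{equation}\label{S}
\lambda^2s^{b-a}\{G^+_a,G^-_b\}=T_n+\frac{s^{a-b}}{[k+1]}K_n-q^{a-b}\delta_{n,0}
\qquad(n=a+b).
\end{equation}
Since $[X,\{X,Y\}]=[X^2,Y]$, and $G^+_a$, $G^-_b$ have square zero by \eqref{GG0},
both of them commute with the left hand side. Therefore
\begin{equation}\label{commute}
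\Bigl[\,T_n+\frac{s^{\pm(2a-n)}}{[k+1]}K_n,\ G^\pm_a\Bigr]=0
\qquad\text{for all $n$ and $a$}.
\end{equation}
In view of \eqref{KGmode}, this is \eqref{GT}.

\subsection{Relation for $T$ vs.\ $T$}

We first move the point at which the normal ordering in \eqref{W} switches. Set
\[
N_r(b)=\sum_{j\geq b}G^+_{r-j}G^-_j-\sum_{j<b}G^-_jG^+_{r-j}.
\]
The next lemma is a finite counterpart of the resummation of $G^+(z)G^-(z)$ in
\cite[\S2]{AHKS}. It involves no question of convergence.

\begin{lem}\label{cut}
For all $r$ and $b$ we have
\[
\lambda^3N_r(b)=-W_r+\sum_u\frac{q^{u(r-2b+1)}}{[u]}\,C^u_r.
\]
\end{lem}

\begin{proof}
We have $N_r(b)-N_r(b+1)=\{G^+_{r-b},G^-_b\}$. By \eqref{GG}, both sides of the claim
therefore decrease by $\lambda\sum_uq^{u(r-2b)}C^u_r$ under $b\mapsto b+1$, and it is enough
to check one value of $b$. If $r/2\notin\ZA$, the case $b=(r+1)/2$ is the definition
\eqref{W}. If $r/2\in\ZA$, take $b=r/2$. Then $N_r(b)$ exceeds the normal ordered sum in
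\eqref{W} by $\frac12\{G^+_b,G^-_b\}$, and $c_r(u)+\lambda/2=q^u/[u]$.
\end{proof}

\begin{lem}\label{poly}
There are operators $P_r$ and $P'_r$, independent of $b$, such that
\[
\lambda^2\{\widehat G^+_{r-b},G^-_b\}=[k+2]\,\widehat W_r+s^{-2b}P_r+s^{-4b}P'_r.
\]
\end{lem}

\begin{proof}
The coefficients of $w^{-b}$ in \eqref{KG} read
\begin{align*}
K^+(z)G^-_b&=\Bigl(t^{-1}G^-_b-\theta\sum_{j>b}z^{b-j}G^-_j\Bigr)K^+(z),\\
G^-_bK^-(z)&=K^-(z)\Bigl(t\,G^-_b+\theta\sum_{j<b}z^{b-j}G^-_j\Bigr).
\end{align*}
As $t^{-1}=t-\theta$, it follows that $z^{-b}\{\widehat G^+(z),G^-_b\}=\widehat B(z)$, where
\[
B_r=t\,\{G^+_{r-b},G^-_b\}-\theta N_r(b).
\]
By \eqref{GG} and Lemma \ref{cut},
\[
\lambda^2B(z)=[k+2]\,W(z)
+\sum_u\Bigl(q^{k+2}-\frac{[k+2]}{[u]}\,q^u\Bigr)q^{-2ub}\,C^u(q^{-u}z).
\]
The term $u=k+2$ vanishes. The other two depend on $b$ only through the factors
$s^{-2b}$ and $s^{-4b}$. Multiply by $K^-(z)$ on the left and by $K^+(z)$ on the right,
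and take the coefficient of $z^{-r}$.
\end{proof}

Now fix $m$ and $n$, and put
\[
S_n(y)=T_n+\frac{s^n\,y}{[k+1]}\,K_n.
\]
Take any $b\in\ZA$, and let $y=s^{-2b}$ and $a=n-b$. By \eqref{commute} and \eqref{KGmode},
\[
[S_m(y),G^-_b]=0,\qquad
[S_m(y),G^+_a]=\frac{\theta}{[k+1]}\,(s^{m-2b}-s^{2a-m})\,\widehat G^+_{m+a}.
\]
By \eqref{S}, the operator $S_n(y)$ differs from $\lambda^2s^{b-a}\{G^+_a,G^-_b\}$ by a
scalar. The Leibniz rule and Lemma \ref{poly} thus give
\begin{align*}
[S_m(y),S_n(y)]
&=\frac{\theta}{[k+1]}\,(s^{m-n}-s^{n-m})\,\lambda^2\{\widehat G^+_{m+n-b},G^-_b\}\\
&=\frac{\theta}{[k+1]}\,(s^{m-n}-s^{n-m})
\bigl([k+2]\widehat W_{m+n}+yP_{m+n}+y^2P'_{m+n}\bigr).
\end{align*}
The first and the last expressions are polynomials in $y$ of degree at most two.
Since $s^4\neq1$, the number $y=s^{-2b}$ takes at least three values, so the two
polynomials coincide. The equality of their constant terms is \eqref{TT}.
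This completes the proof of Theorem \ref{reduction}. \qed

\section{Conformal field theory limit}\label{sec:lim}

Let $k\neq-1,-2$ and $q=e^\hbar$. As in \cite[\S4]{AHKS}, we suppose that each current
$F=K^\pm,K,G^\pm,T$ has an expansion $F(z)=\sum_{i\geq0}\hbar^iF^{(i)}(z)$, whose modes
$F^{(i)}_n$ belong to an associative algebra, and that $K^{\pm(0)}(z)=1$.
(There the last condition is obtained from the regularity in $\hbar$ of the Heisenberg
generators.)

\begin{dfn}\label{currents}
Put $c=3k/(k+2)$ and
\begin{gather*}
\G^\pm_a=\sqrt{\frac2{k+2}}\,G^{\pm(0)}_a,\qquad \I_n=\frac{K^{(1)}_n}{2(k+2)},\\
\Lv_n=\frac1{4(k+2)}\Bigl(T^{(2)}_n+\frac{K^{(2)}_n}{k+1}
+\frac{k(2k+1)}{6(k+1)}\,\delta_{n,0}\Bigr).
\end{gather*}
\end{dfn}

\begin{thm}\label{limit}
The relations \eqref{KG}--\eqref{GG} imply those of the ${\mathcal N}=2$ SCA with
central charge $c$, namely
\begin{align}
&\{\G^\pm_a,\G^\pm_b\}=0,\qquad [\I_n,\G^\pm_a]=\pm\G^\pm_{n+a},\label{c1}\\
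&\{\G^+_a,\G^-_b\}=2\Lv_{a+b}+(a-b)\I_{a+b}
+\frac c3\Bigl(a^2-\frac14\Bigr)\delta_{a+b,0},\label{c2}\\
&[\Lv_n,\G^\pm_a]=\Bigl(\frac n2-a\Bigr)\G^\pm_{n+a},\label{c3}\\
&[\I_m,\I_n]=\frac c3\,m\,\delta_{m+n,0},\qquad[\I_m,\Lv_n]=m\,\I_{m+n},\label{c4}\\
&[\Lv_m,\Lv_n]=(m-n)\Lv_{m+n}+\frac c{12}\,m(m^2-1)\,\delta_{m+n,0}.\label{c5}
\end{align}
\end{thm}

We obtain \eqref{c1} and \eqref{c2} by expansion, and deduce the rest from them.

\subsection{$\hbar$-expansions of the relations for the supercurrents}

The first part of \eqref{c1} is the leading term of \eqref{GG0}.
Since $g_\pm=1+O(\hbar)$ and $\theta=2(k+2)\hbar+O(\hbar^2)$, the terms of order $\hbar$ in
\eqref{KG} and \eqref{gdelta} give
\[
[K^{+(1)}(z)+K^{-(1)}(z),\,G^{\pm(0)}(w)]=\pm2(k+2)\,\delta(w/z)\,G^{\pm(0)}(w).
\]
As $K^{(1)}=K^{+(1)}+K^{-(1)}$, this is the second part.

Put $n=a+b$ and $d=a-b$. We have $\lambda^2s^{-d}=4\hbar^2+O(\hbar^3)$ and
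\[
\frac{s^d}{[k+1]}=\frac1{k+1}+d\,\hbar
+\Bigl(\frac{(k+1)d^2}2-\frac{k(k+2)}{6(k+1)}\Bigr)\hbar^2+O(\hbar^3).
\]
So the coefficient of $\hbar^2$ in \eqref{S} is
\[
2(k+2)\{\G^+_a,\G^-_b\}=T^{(2)}_n+\frac{K^{(2)}_n}{k+1}+d\,K^{(1)}_n
+\Bigl(\frac{kd^2}2-\frac{k(k+2)}{6(k+1)}\Bigr)\delta_{n,0}.
\]
By Definition \ref{currents} this says that
\begin{equation}\label{E}
\{\G^+_a,\G^-_b\}=E_n(d):=2\Lv_n+d\,\I_n+\frac c{12}(d^2-1)\,\delta_{n,0},
\end{equation}
which is \eqref{c2}.

\subsection{The remaining relations}

What follows is the argument of \cite{FO}, \cite{Ge}, written in modes.
Having square zero, $\G^\pm_a$ commutes with $E_n(\pm(2a-n))$ by \eqref{E}.
Hence $2[\Lv_n,\G^\pm_a]+(2a-n)\G^\pm_{n+a}=0$, which is \eqref{c3}.
The commutators of \eqref{E} with $\I_m$ and with $\Lv_m$ are then
\begin{align*}
2[\I_m,\Lv_n]+d\,[\I_m,\I_n]&=E_{m+n}(d+m)-E_{m+n}(d-m)\\
&=2m\,\I_{m+n}+\frac c3\,dm\,\delta_{m+n,0},\\
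2[\Lv_m,\Lv_n]+d\,[\Lv_m,\I_n]
&=\frac{m-n-d}2\,E_{m+n}(d+m)+\frac{m-n+d}2\,E_{m+n}(d-m).
\end{align*}
For fixed $m$ and $n$ these hold for infinitely many $d$, so they are identities of
polynomials in $d$. The two coefficients of the first give \eqref{c4}.
The second gives \eqref{c5} at $d=0$. Theorem \ref{limit} is proved. \qed

\section{Twisted Wakimoto representation}\label{sec:wak}

\subsection{Heisenberg algebras and vertex operators}

In this section we also assume $[2m][km]\neq0$ for $m\neq0$, so that the vertex
operators are defined. The letters $\sigma,\tau,\epsilon,\eta$ denote signs $\pm1$.
Consider three bosons whose only nonzero commutators are, for $m\neq0$,
\begin{gather*}
[\ta_m,\ta_{-m}]=\frac{[(k+2)m][km]}m,\qquad
[\oa_m,\oa_{-m}]=-\frac{[2m][km]}m,\\
[\beta_m,\beta_{-m}]=\frac{[2m][(k+2)m]}m,\qquad
[\ta_0,Q_{\ta}]=-[\oa_0,Q_{\oa}]=[\beta_0,Q_\beta]=1.
\end{gather*}
The normal ordering $\NO{\bullet}$ places the $Q$'s and the negative modes on the left.
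Put
\[
Q=(k+2)Q_{\ta}+2Q_{\oa},\qquad J=\frac{\ta_0+\oa_0}k,\qquad\text{so that}\quad[J,Q]=1.
\]
Let $|0\rangle$ be killed by the modes of index $\geq0$. Fix $\rho,\nu\in\mathbb C$, and
put $\xi=\rho$ in the NS sector and $\xi=\rho+k/2$ in the R sector.
The Fock space $\mathcal F_{\rm A}$ is generated by the negative modes from the vectors
\[
e^{nQ+\xi Q_{\ta}+\rho Q_{\oa}+\nu Q_\beta}|0\rangle\qquad(n\in\Z).
\]
The eigenvalues of $J$ on $\mathcal F_{\rm A}$ lie in $\ZA+\frac12$.

\begin{dfn}[\cite{Ma}, \cite{AHKS}]\label{vertex}
Set
\begin{align*}
\widetilde V^\sigma(z)&=e^{\sigma(k+2)Q_{\ta}}z^{\sigma\ta_0/k}\,
\NO{\exp\Bigl(-\sigma\sum_{m\neq0}\frac{z^{-m}}{[km]}\ta_m\Bigr)},\\
Y^\sigma(z)&=e^{2\sigma Q_{\oa}}z^{\sigma\oa_0/k}\,
\NO{\exp\Bigl(-\sigma\sum_{m\neq0}q^{-\sigma k|m|/2}\frac{z^{-m}}{[km]}\oa_m\Bigr)},\\
Z_\epsilon(z)&=\exp\Bigl(-\epsilon\lambda\sum_{m>0}z^{-\epsilon m}
\frac{[m]}{[2m]}\oa_{\epsilon m}\Bigr)q^{-\epsilon\oa_0/2},
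\end{align*}
and let $X_\epsilon(z)$ be $Z_\epsilon(z)$ with $\beta$ in place of $\oa$. Define
\begin{gather*}
\psi^\sigma_\epsilon(z)=\NO{Y^\sigma(z)\,Z_\epsilon(q^{-\sigma\epsilon(k+2)/2}z)\,
X_\epsilon(q^{-\sigma\epsilon k/2}z)^\sigma},\\
\Phi^\sigma_\epsilon(z)=\widetilde V^\sigma(z)\,\psi^\sigma_\epsilon(q^{-\sigma k/2}z),\qquad
M_{\epsilon\eta}(x,y)=\NO{\Phi^+_\epsilon(x)\Phi^-_\eta(y)},\\
M(x,y)=q^{-1}M_{+-}(x,y)-\frac{[k+2]}{[k+1]}M_{++}(x,y)+q\,M_{-+}(x,y).
\end{gather*}
The twisted Wakimoto currents are
\begin{gather*}
\mathbf K^\pm(z)=q^{\ta_0}\exp\Bigl(\lambda\sum_{\pm m>0}\ta_mz^{-m}\Bigr),\qquad
\mathbf T(z)=M(q^{-1}z,qz),\\
\mathbf G^\sigma(z)=\frac{\sigma z^{1/2}}\lambda
\bigl(\Phi^\sigma_+(t^{-\sigma}z)-\Phi^\sigma_-(t^{-\sigma}z)\bigr).
\end{gather*}
\end{dfn}

The operators $X_\epsilon$, $\psi^+_\epsilon$, $\psi^-_\epsilon$ are called
$W_\epsilon$, $e_\epsilon$, $f_\epsilon$ in \cite{AHKS}, and the currents are exactly
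those of \cite[\S7]{AHKS}. Collecting the exponents, we find
\begin{equation}\label{Phi}
\begin{aligned}
\Phi^\sigma_\epsilon(z)={}&e^{\sigma Q}z^{\sigma J}
q^{-\frac{1+\epsilon}2\oa_0-\frac{\sigma\epsilon}2\beta_0}
\exp\Bigl(\sum_{m>0}(\fa^\sigma_{-m}+\delta_{\epsilon,-}\fb^\sigma_{-m})z^m\Bigr)\\
&\times\exp\Bigl(\sum_{m>0}(\fa^\sigma_{m}+\delta_{\epsilon,+}\fb^\sigma_{m})z^{-m}\Bigr),
\end{aligned}
\end{equation}
where, for $m>0$ and $p=q^{\sigma m}$,
\begin{align*}
\fa^\sigma_m&=-\sigma\,\frac{\ta_m+\oa_m}{[km]},&
\fb^\sigma_m&=-\lambda\frac{[m]}{[2m]}\,p^k(p\,\oa_m+\sigma\beta_m),\\
\fa^\sigma_{-m}&=\sigma\,\frac{\ta_{-m}+p^{-k}\oa_{-m}}{[km]},&
\fb^\sigma_{-m}&=\lambda\frac{[m]}{[2m]}\,(p\,\oa_{-m}+\sigma\beta_{-m}).
\end{align*}
In particular the currents are fields on $\mathcal F_{\rm A}$, and the modes of
$\mathbf G^\pm(z)$ are indexed by $\ZA$.

\subsection{Commutation relations of the currents}

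\begin{thm}\label{wakimoto}
The currents $\mathbf K^\pm(z)$, $\mathbf G^\pm(z)$ and $\mathbf T(z)$ on
$\mathcal F_{\rm A}$ satisfy all the defining relations of $\Svir$ in the sector {\rm A}.
\end{thm}

To state the OPE's we put
\[
\Delta_v(x,y)=\frac{(xy)^{1/2}}{q^{-v}x-q^vy}=\sum_{l\geq0}(q^{2v}y/x)^{l+1/2}
\qquad(v\in\mathbb C),
\]
so that
\begin{equation}\label{Delta}
\Delta_v(x,y)+\Delta_{-v}(y,x)=\delta^{\rm NS}(q^{2v}y/x).
\end{equation}
Up to shifts of the arguments, the following formulas also occur in \cite{AHKS}.
We derive them directly from \eqref{Phi} in Appendix \ref{app}.

\begin{prp}\label{OPE}
We have
\begin{align}
\Phi^\sigma_\epsilon(x)\Phi^\sigma_\eta(y)
&=q^\sigma(q^{\sigma\epsilon}x-q^{\sigma\eta}y)\,
\NO{\Phi^\sigma_\epsilon(x)\Phi^\sigma_\eta(y)},\label{same}\\
(xy)^{1/2}\,\Phi^\sigma_\epsilon(x)\Phi^{-\sigma}_\eta(y)
&=R^\sigma_{\epsilon\eta}(x,y)\,
\NO{\Phi^\sigma_\epsilon(x)\Phi^{-\sigma}_\eta(y)},\label{opp}
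\end{align}
where
\[
R^\sigma_{\epsilon,-\epsilon}=q^{-\sigma\epsilon}\Delta_{-\sigma},\qquad
R^\sigma_{--}=\Delta_0,\qquad
R^\sigma_{++}=\frac{[k+2]\Delta_{-\sigma}-\Delta_{\sigma k}}{[k+1]}.
\]
Moreover,
\begin{equation}\label{fusion}
M_{--}(z,z)=1,\qquad M_{++}(q^kz,q^{-k}z)=\mathbf K^-(z)\mathbf K^+(z)=:\mathbf K(z).
\end{equation}
\end{prp}

\begin{proof}[Proof of Theorem \ref{wakimoto}]
The operator $\mathbf K^\pm_0=q^{\ta_0}$ is invertible. By Theorem \ref{reduction} it
remains to check \eqref{KK}--\eqref{GG}. We use $e^Xe^Y=e^{[X,Y]}e^Ye^X$ for scalar
$[X,Y]$, and $\exp\sum_{m>0}x^m/m=(1-x)^{-1}$.

The relation \eqref{KK} follows from
$m[\lambda\ta_m,\lambda\ta_{-m}]=s^{2m}+s^{-2m}-q^{2m}-q^{-2m}$.
Next, the $\ta_m$ commute with the $\fb$'s, and
\[
m[\lambda\ta_m,\fa^\sigma_{-m}]=-m[\fa^\sigma_m,\lambda\ta_{-m}]=t^{\sigma m}-t^{-\sigma m},
\qquad q^{\ta_0}e^{\sigma Q}=t^\sigma e^{\sigma Q}q^{\ta_0}.
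\]
Therefore
\begin{align*}
\mathbf K^+(z)\Phi^\sigma_\epsilon(y)
&=t^\sigma\,\frac{1-t^{-\sigma}y/z}{1-t^\sigma y/z}\,\Phi^\sigma_\epsilon(y)\mathbf K^+(z),\\
\Phi^\sigma_\epsilon(y)\mathbf K^-(z)
&=t^{-\sigma}\,\frac{1-t^\sigma z/y}{1-t^{-\sigma}z/y}\,\mathbf K^-(z)\Phi^\sigma_\epsilon(y).
\end{align*}
Putting $y=t^{-\sigma}w$ gives \eqref{KG}. The relation \eqref{GG0} holds because the
right hand side of \eqref{same} is antisymmetric under
$(x,\epsilon)\leftrightarrow(y,\eta)$.

Finally let $x=t^{-1}z$ and $y=tw$, so that $xy=zw$. By \eqref{opp} and \eqref{Delta},
\begin{align*}
&\lambda^2\{\mathbf G^+(z),\mathbf G^-(w)\}
=-\sum_{\epsilon,\eta}\epsilon\eta\,
\bigl(R^+_{\epsilon\eta}(x,y)+R^-_{\eta\epsilon}(y,x)\bigr)M_{\epsilon\eta}(x,y)\\
&\quad=\delta^{\rm NS}(q^{-2}y/x)M(x,y)-\delta^{\rm NS}(y/x)M_{--}(x,y)
+\delta^{\rm NS}(q^{2k}y/x)\frac{M_{++}(x,y)}{[k+1]}.
\end{align*}
On an eigenvector of $J$, each $M_{\epsilon\eta}(x,y)$ is $(x/y)^J$ times a series in
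integral powers of $x$ and $y$ with exponents bounded below.
The eigenvalue lies in $\ZA+\frac12$, and so
\[
\delta^{\rm NS}(q^{2v}y/x)\,M_{\epsilon\eta}(x,y)
=\delta^{\rm A}(q^{2v}y/x)\,M_{\epsilon\eta}(q^{2v}y,y).
\]
By \eqref{fusion} and the definition of $\mathbf T(z)$, the three terms above become
\[
\delta^{\rm A}(s^2w/z)\,\mathbf T(sw)-\delta^{\rm A}(t^2w/z)
+\delta^{\rm A}(s^4w/z)\,\frac{\mathbf K(s^2w)}{[k+1]}.
\]
This is \eqref{GGz}, and hence \eqref{GG} holds.
\end{proof}

\appendix

\section{Proof of Proposition \ref{OPE}}\label{app}

\subsection{Products of two vertex operators}

Since $[J,Q]=1$ and $[\oa_0,Q]=-2$, formula \eqref{Phi} gives
\begin{equation}\label{wick}
\Phi^\sigma_\epsilon(x)\Phi^\tau_\eta(y)=x^{\sigma\tau}q^{\tau(1+\epsilon)}
\exp\Bigl(\sum_{m>0}\frac{\gamma_m}m\,(y/x)^m\Bigr)\,
\NO{\Phi^\sigma_\epsilon(x)\Phi^\tau_\eta(y)},
\end{equation}
where
\[
\gamma_m=m\,[\fa^\sigma_m+\delta_{\epsilon,+}\fb^\sigma_m,\
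\fa^\tau_{-m}+\delta_{\eta,-}\fb^\tau_{-m}].
\]
With $p=q^{\sigma m}$ and $\bar p=q^{\tau m}$, the four commutators involved are
\begin{align*}
m[\fa^\sigma_m,\fa^\tau_{-m}]&=-\sigma\tau\,\frac{[(k+2)m]-\bar p^{\,-k}[2m]}{[km]},\\
m[\fa^\sigma_m,\fb^\tau_{-m}]&=\sigma\lambda[m]\,\bar p,\qquad\qquad
m[\fb^\sigma_m,\fa^\tau_{-m}]=\tau\lambda[m]\,p^{k+1}\bar p^{\,-k},\\
m[\fb^\sigma_m,\fb^\tau_{-m}]&=\lambda^2[m]^2p^k\,
\frac{p\bar p\,[km]-\sigma\tau[(k+2)m]}{[2m]}.
\end{align*}
The elementary identities
\[
[(k+2)m]=\bar p^{\,2}[km]+\bar p^{\,-k}[2m],\qquad
[m]\bigl([km]+[(k+2)m]\bigr)=[2m][(k+1)m]
\]
reduce them to the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\tau=\sigma&\tau=-\sigma\\ \hline
m[\fa^\sigma_m,\fa^\tau_{-m}]&-p^2&p^{-2}\\
m[\fa^\sigma_m,\fb^\tau_{-m}]&p^2-1&1-p^{-2}\\
m[\fb^\sigma_m,\fa^\tau_{-m}]&p^2-1&p^{2k}-p^{2k+2}\\
m[\fb^\sigma_m,\fb^\tau_{-m}]&2-p^2-p^{-2}&p^{2k+2}-p^{2k}-1+p^{-2}
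\end{array}
\]
For $\tau=\sigma$ we get $\gamma_m=-p^{\eta-\epsilon}$, and \eqref{wick} becomes
\eqref{same}. For $\tau=-\sigma$ we get
\[
\gamma_m=p^{-2},\qquad \gamma_m=1,\qquad \gamma_m=p^{-2}+p^{2k}-p^{2k+2}
\]
in the cases $\eta=-\epsilon$, $\epsilon=\eta=-$ and $\epsilon=\eta=+$ respectively.
The scalar factor in \eqref{wick} is then
\[
\frac{q^{-\sigma(1+\epsilon)}}{x-q^{-2\sigma}y},\qquad\frac1{x-y},\qquad
\frac{q^{-2\sigma}(x-q^{\sigma(2k+2)}y)}{(x-q^{-2\sigma}y)(x-q^{2\sigma k}y)}.
\]
The last function has the residue $q^{-\sigma}[k+2]/[k+1]$ at $x=q^{-2\sigma}y$ and the
residue $-q^{\sigma k}/[k+1]$ at $x=q^{2\sigma k}y$. Expanding it in partial fractions,
we obtain \eqref{opp}.

\subsection{The two specializations}

For \eqref{fusion} we add the exponents in \eqref{Phi}, using
$[m](q^m+q^{-m})=[2m]$. In $M_{--}(z,z)$ the zero modes cancel, and
\[
\sum_\sigma\fa^\sigma_m=0,\qquad
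\sum_\sigma(\fa^\sigma_{-m}+\fb^\sigma_{-m})=-\lambda\oa_{-m}+\lambda\oa_{-m}=0.
\]
In $M_{++}(q^kz,q^{-k}z)$ the zero modes give $q^{2kJ-2\oa_0}=q^{2\ta_0}$, and
\[
\sum_\sigma q^{-\sigma km}(\fa^\sigma_m+\fb^\sigma_m)
=\lambda(\ta_m+\oa_m)-\lambda\oa_m=\lambda\ta_m,\qquad
\sum_\sigma q^{\sigma km}\fa^\sigma_{-m}=\lambda\ta_{-m}.
\]
These are the zero mode and the exponents of $\mathbf K(z)$. \qed

\end{document}
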